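# Global martingale solutions through contact in three-dimensional stochastic fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional incompressible Navier–Stokes equations coupled, across a moving boundary, to an undamped elastic structure driven by noise. Breit, Mensah and Moyo constructed martingale solutions until the geometry degenerates with positive probability. We construct solutions for all times, almost surely and for arbitrary finite-energy data, in two situations: a plate that may touch the rigid bottom of the cavity, and a closed shell moving between two stops. Without stops, the shell solution exists on each path until that path degenerates. We allow rough transport noise together with Itô forcing. For the plate, we also show that the contact set is independent of time up to null sets. The plate results appear to be new even without noise.

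## 1. Introduction

**Known stochastic results.** Breit, Mensah and Moyo [1] consider a three-dimensional viscous incompressible fluid bounded by a linear elastic shell with normal displacement $\eta$. The shell is driven by transport noise with a Lipschitz coefficient. Their martingale solution lives on a deterministic interval, which ends once $\|\eta\|_\infty$ reaches the width $L$ of a tubular neighbourhood with positive probability.

Related moving-boundary problems have been solved up to a positive stopping time [2, 3, 4]. In two dimensions, Breit and Mensah [5] show that a suitable strong noise prevents self-intersection of a viscoelastic shell up to a given time, with probability close to one. The global theorem of Brandt, Hieber and Roy [6] is two-dimensional and has a fixed interface.

**Known deterministic results.** Weak solutions exist until contact or degeneration [7, 8, 9, 10]. In two dimensions, Casanova, Grandmont and Hillairet [11] construct global weak solutions regardless of contact. They use a stream function, the Lipschitz regularity of the beam, and the global strong solutions of [12]. Liu [13] has since excluded contact for two-dimensional strong solutions without damping.

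In three dimensions, Bukal, Kukavica, Li and Muha obtain global weak solutions when the energy is small relative to the square of the mean height [14]. They also prove a no-contact criterion under additional regularity assumptions [15]. Continuation through contact is known for rigid bodies [16, 17] and for compressible fluids [18, 19]. I know of no global existence theorem for arbitrary data for a three-dimensional incompressible fluid beneath an elastic plate.

**What is new.**

1. For a plate above a rigid bottom, martingale solutions exist on $[0,\infty)$ for all finite-energy data. No smallness, damping or repulsive force is needed.
2. For every such solution, the contact set at every time equals the initial one up to a null set.
3. In the geometry of [1], solutions exist on $[0,\infty)$ if the shell is confined by stops at $\eta=\pm\lambda$, for any $\lambda<L$. Without stops, they exist up to the pathwise degeneration time.
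4. The transport fields need not be Lipschitz or even continuous. Additive and multiplicative Itô forcing are also allowed.

I do not exclude contact or prove uniqueness, and I do not treat self-contact of a closed shell.

**Method.** We use a single Galerkin approximation in which the kinematic condition is penalised, in the spirit of [16]. Strong convergence is proved path by path, one time slice at a time, by an argument close to those of [20]. It needs no estimate for a projection or extension operator near contact with the bottom. It needs only the density statement of Lemma 6. To prove that statement we recover the vertical velocity from the horizontal one, as in the primitive equations. No existence or compactness theorem from the fluid–structure literature is used.

## 2. Setting and results

### 2.1 Geometry

Let $\Gamma=\mathbb R^2/\mathbb Z^2$. Unlabelled norms are $L^2$ norms. We treat two cases together.

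**Plate.** Put $X=\Gamma\times\mathbb R$, $\Phi(y,s)=(y,s)$, $n=e_3$ and $L=\lambda=\infty$. The function $\eta$ is the height of the plate, and $\mathcal O_\eta=\{s<\eta(y)\}$. *In this case all vector fields on $X$ are required to vanish for $s<0$.* Thus the fluid occupies $\{0<s<\eta\}$, and $u\in H^1(\mathcal O_\eta)$ encodes no-slip at the bottom.

**Shell**, as in [1]. Let $\mathcal O\subset X=\mathbb R^3$ be smooth and bounded, let $\varphi:\Gamma\to\partial\mathcal O$ be a diffeomorphism, and let $n$ be the outer normal. Let $L>0$ be such that $\Phi(y,s)=\varphi(y)+sn(y)$ maps $\Gamma\times(-L,L)$ diffeomorphically onto $S_L=\{\operatorname{dist}(\cdot,\partial\mathcal O)<L\}$. For $\|\eta\|_\infty<L$ put
$$\mathcal O_\eta=(\mathcal O\setminus S_L)\cup\Phi(\{-L<s<\eta(y)\}).$$
Fix $\lambda\in(0,L]$. If $\lambda<L$, stops at $\eta=\pm\lambda$ restrain the shell and do not act on the fluid. The case $\lambda=L$ is the problem of [1].

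In both cases $J=|\det D\Phi|$ is positive and polynomial in $s$. Set
$$J_\eta=J(\cdot,\eta),\qquad c_\eta(b)=\frac{\int_\Gamma J_\eta b}{\int_\Gamma J_\eta},\qquad \nu_\eta=J_\eta\,D\Phi(\cdot,\eta)^{-\top}(-\nabla\eta,1).$$
The vector $\nu_\eta$ is the outer normal times the area element, and $n\cdot\nu_\eta=J_\eta$.

For $u\in H^1(\mathcal O_\eta)$, the trace $\gamma_\eta u(y)=u(\Phi(y,\eta(y)))$ is the limit along almost every normal line. Velocities and their gradients are extended by zero outside $\mathcal O_\eta$. Define
$$\mathbb H=L^2(X;\mathbb R^3)\times L^2(\Gamma),$$
$$V_\eta=\{(u,\xi)\in\mathbb H:\ u\in H^1(\mathcal O_\eta),\ \operatorname{div}u=0\text{ in }\mathcal O_\eta,\ \gamma_\eta u=\xi n\}.$$

### 2.2 Equations and assumptions

With $\xi=\partial_t\eta$ and $Q=\sum_k\kappa_k\otimes\kappa_k$, the system is
$$\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla\pi,\qquad \operatorname{div}u=0,\qquad \gamma_\eta u=\xi n,\tag{1}$$
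$$\begin{aligned}d\xi&+\big[\Delta^2\eta+n\cdot\gamma_\eta(\nabla u-\pi I)\nu_\eta+\mu\big]dt\\&=\tfrac12\operatorname{div}(Q\nabla\xi)\,dt+\sum_k\big[f_k(\eta,\xi)-\kappa_k\cdot\nabla\xi\big]dB^k .\end{aligned}\tag{2}$$
Here $\mu$ is the reaction of the stops. As in the weak formulation of [1], the transport noise is read in this Itô form and the viscous form is $\int\nabla u:\nabla\psi$. We assume:

**(A1)** The fields $\kappa_k:\Gamma\to\mathbb R^2$ are divergence free, $\sum_k|\kappa_k|^2\in L^2(\Gamma)$, and $\operatorname{div}Q\in L^2(\Gamma)$.

**(A2)** The map $f=(f_k):L^2(\Gamma)^2\to\ell^2(L^2(\Gamma))$ is Lipschitz. For each $k$, either $\kappa_k=0$ or $f_k=0$, so the two noises are independent.

**(A3)** The data satisfy $\eta_0\in H^2(\Gamma)$, $\xi_0\in L^2(\Gamma)$ and $u_0\in L^2(\mathcal O_{\eta_0})$. For the plate, $\eta_0\ge0$. For the shell, $\|\eta_0\|_\infty<\lambda$.

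Assumption (A1) covers any single solenoidal field in $H^1\cap L^\infty$. It also covers every solenoidal noise with constant $Q$, including Kraichnan noise of arbitrarily small Hölder exponent.

### 2.3 Test pairs

**Plate.** Each $v\in C_c^\infty(\Gamma\times(0,\infty);\mathbb R^2)$ defines a test pair
$$\psi=\Big(v,\,-\int_0^s\operatorname{div}_yv\,ds'\Big),\qquad \phi=b=-\int_0^\infty\operatorname{div}_yv\,ds'.\tag{3}$$
It is *admissible* for $\eta$ if $\operatorname{supp}v\subset\mathcal O_\eta$. These are the smooth solenoidal fields that vanish near the bottom and are vertical near and above the plate. They are the three-dimensional version of the test functions of [11].

**Shell.** We use a variant of the solenoidal extensions in [9, 10]. For $m\in\mathbb N$ fix a smooth $\theta_m(s)$ equal to $0$ for $s\le-L+L/(2m)$ and to $1$ for $s\ge-L+L/m$. For $F\in L^2(\Gamma)$ of mean zero, put $E_mF=0$ on $\mathcal O\setminus S_L$ and
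$$(E_mF)\circ\Phi=J^{-1}D\Phi\,\big(-\theta_m'\nabla\Delta^{-1}F,\ \theta_mF\big).$$
This field is solenoidal by the Piola identity. It equals $Fn/J$ for $s>-L+L/m$. For $0<L'<L$ and $i=0,1$, the operator $E_m$ is bounded from $H^i(\Gamma)$ to $H^i(\mathcal O_{L'})$.

A solenoidal $w\in C_c^\infty(\mathbb R^3;\mathbb R^3)$, a function $b\in C^\infty(\Gamma)$ and an index $m$ define the $\eta$-dependent test pair
$$\phi=b-c_\eta(b),\qquad \psi=w+E_m(J_\eta\phi).\tag{4}$$
It is *admissible* for $\eta$ if $\operatorname{supp}w\subset\mathcal O_\eta$ and $\min\eta>-L+L/m$. When $\partial_t\eta=\xi$,
$$\partial_t\phi=-\frac{\int_\Gamma\partial_sJ(\cdot,\eta)\,\xi\phi}{\int_\Gamma J_\eta},\qquad \partial_t\psi=E_m\big(\partial_sJ(\cdot,\eta)\,\xi\phi+J_\eta\partial_t\phi\big).\tag{5}$$

In both cases $\phi=b-c_\eta(b)$, so $\int J_\eta\phi=0$. Admissible pairs satisfy $\gamma_\eta\psi=\phi n$. Admissibility persists under uniformly small changes of $\eta$.

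Fix a countable family $\mathcal T=\{(\psi_j,\phi_j)\}_{j\ge1}$ of test pairs as follows. For each finite union of closed rational balls, and each $m$, include a countable $C^\infty$-dense set of data $v$, or $(w,b)$, with $v$ or $w$ supported in that union. Then the data of any test pair are $C^\infty$ limits of data from $\mathcal T$, with the same $m$ and with supports in any prescribed neighbourhood of the original support.

### 2.4 Solutions

For a test pair put
$$P=\int_{\mathcal O_\eta}u\cdot\psi+\int_\Gamma\xi\phi,$$
$$A=\int_{\mathcal O_\eta}\big[u\cdot\partial_t\psi+(u\otimes u-\nabla u):\nabla\psi\big]+\int_\Gamma\big[\xi\partial_t\phi-\Delta\eta\,\Delta b+\tfrac12\xi\operatorname{div}(Q\nabla b)\big].$$
Let $P_0$ be $P$ evaluated at the initial data. Define $G_k=G_k(\eta,\xi)\in H^{-3}(\Gamma)$ by
$$\langle G_k,b\rangle=\int_\Gamma\big[\xi\,\kappa_k\cdot\nabla b+f_k(\eta,\xi)\,(b-c_\eta(b))\big].$$
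Since $|c_\eta(b)|\le\|b\|_\infty$ and $H^3\subset W^{1,\infty}$,
$$\sum_k\|G_k\|_{H^{-3}}^2\le C(1+\|\eta\|^2+\|\xi\|^2).\tag{6}$$

**Definition.** A *martingale solution* consists of a stochastic basis satisfying the usual conditions, independent Brownian motions $B^k$, a continuous adapted $C(\Gamma)$-valued process $\eta$, and a progressively measurable $\mathbb H$-valued process $(u,\xi)$. Writing
$$\tau=\inf\{t:\|\eta(t)\|_\infty=L\},\qquad \mathcal M(t)=\sum_k\int_0^{t\wedge\tau}G_k\,dB^k,$$
we require the following almost surely.

**(a)** On bounded time intervals, $\eta\in L^\infty H^2$ and $(u,\xi)\in L^\infty\mathbb H$. Moreover $\partial_t\eta=\xi$ and $\eta(0)=\eta_0$. For the plate $\eta\ge0$, and for the shell $|\eta|\le\lambda$.

**(b)** For almost every $t<\tau$, we have $(u,\xi)(t)\in V_{\eta(t)}$, and $\mathcal E=\frac12(\|u\|^2+\|\xi\|^2+\|\Delta\eta\|^2)$ satisfies
$$\mathcal E(t)+\int_0^t\|\nabla u\|^2\le\mathcal E_0+\frac12\sum_k\int_0^t\|f_k\|^2+\sum_k\int_0^t\langle f_k,\xi\rangle\,dB^k.\tag{7}$$
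Here $\mathcal E_0$ is the energy of the data.

**(c)** There is a signed Radon measure $\mu$ on $[0,\tau)\times\Gamma$, supported in $\{|\eta|=\lambda\}$ and with $\eta\mu\ge0$, such that
$$a(0)P_0+\int a'\,\big(P-\langle\mathcal M,b\rangle\big)\,dt+\int aA\,dt=\int a\phi\,d\mu.\tag{8}$$
This holds for every $a\in C_c^1([0,\tau))$ and every test pair admissible for $\eta(t)$ at all $t\in\operatorname{supp}a$.

Identity (8) is (1)–(2) tested with $a(\psi,\phi)$. For the plate, and for $\lambda=L$, the support condition forces $\mu=0$. No compatibility condition on the data is needed, because (8) sees only the projection of $(u_0,\xi_0)$ onto the closed span of the admissible pairs.

**Theorem 1.** *Under (A1)–(A3) a martingale solution exists. In particular:*

1. *For the plate, it solves (1)–(2), with $\mu=0$, on $[0,\infty)$ almost surely, whether or not contact occurs.*
2. *For the shell with $\lambda<L$, it exists on $[0,\infty)$ almost surely.*
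3. *For the shell with $\lambda=L$, it solves (1)–(2), with $\mu=0$, up to the stopping time $\tau$.*

Taking $\kappa_k=f_k=0$ gives global weak solutions of the deterministic three-dimensional fluid–plate problem for all finite-energy data.

**Theorem 2.** *For every martingale solution of the plate problem, almost surely, the sets $\{\eta(t)=0\}$ and $\{\eta_0=0\}$ differ by a Lebesgue null set for every $t\ge0$. If $f=0$ and $\log\eta_0\in L^1$, then also*
$$\Big|\int_\Gamma\log\eta(t)-\int_\Gamma\log\eta_0\Big|\le\mathcal E_0^{3/4}\sqrt t .$$

Thus, if $\eta_0>0$, the set $\{\eta(t)>0\}$ on which the plate equation is tested is open and of full measure at every time.

**Proposition 3.** *For the shell, let $\tau_\lambda=\inf\{t:\|\eta(t)\|_\infty=\lambda\}$. For every martingale solution, almost surely, $(u,\xi)$ has a weakly continuous representative on $[0,\tau_\lambda)$. If $Q\in W^{1,\infty}$, then also $\eta\in L^2(0,T;H^{2+\sigma})$ for all $T<\tau_\lambda$ and $0<\sigma<1/2$.*

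Under the hypotheses of [1], our solutions therefore have the regularity and satisfy the energy inequality required there. The weak formulations differ in that our test functions are generated by $E_m$, whereas those of [1] are generated by a Piola transform.

## 3. Three lemmas at fixed time

Call a family of displacements *controlled* if it is bounded in $H^2(\Gamma)$ and $\sup\|\eta\|_\infty<L$. For the plate, no sign condition is imposed. The estimates in the first lemma are standard; compare [9].

**Lemma 4.** *For a controlled family and $0\le\sigma<1/2$, there are $C,\delta_0>0$ such that, for each member $\eta$, each $u\in H^1(\mathcal O_\eta)$ and $0<\delta\le\delta_0$,*
$$\|\gamma_\eta u\|_{H^\sigma}+\|u\|_{L^4}\le C\|u\|_{H^1(\mathcal O_\eta)},\tag{9}$$
$$\|\gamma_\eta u-\gamma_{\eta-\delta}u\|+\|u\|_{L^2(\mathcal O_\eta\setminus\mathcal O_{\eta-\delta})}\le C\sqrt\delta\,\|u\|_{H^1(\mathcal O_\eta)},\tag{10}$$
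$$\int_{\mathcal O_\eta}\operatorname{div}u=\int_\Gamma\gamma_\eta u\cdot\nu_\eta.\tag{11}$$

*Proof.* The gradients $\nabla\eta$ are bounded in every $L^q$ with $q<\infty$. By the chain rule, the function $(y,\rho)\mapsto u(\Phi(y,\eta(y)-\rho))$ has $W^{1,p}(\Gamma\times(0,\delta_0))$ norm at most $C_p\|u\|_{H^1}$ for every $p<2$. For $p$ near $2$, this space embeds in $L^4$, and its traces lie in $W^{1-1/p,p}(\Gamma)\subset H^\sigma(\Gamma)$. By equicontinuity of the family, the rest of the fluid domain is covered by boundedly many balls of fixed radius contained in $\mathcal O_\eta$. This proves (9).

The fundamental theorem of calculus along normal lines, together with (9), gives (10).

For (11), let $\chi_\delta=\min\{1,(\eta-s-\delta)_+/\delta\}$, extended by $1$ to the interior. Then $\chi_\delta u\in W^{1,1}$ has compact support in $\mathcal O_\eta$. Hence
$$\int\chi_\delta\operatorname{div}u=\frac1\delta\int_\delta^{2\delta}\!\!\int_\Gamma\gamma_{\eta-\rho}u\cdot\nu_{\eta-\rho}\,dy\,d\rho .$$
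Let $\delta\to0$ and use (10). ∎

**Lemma 5.** *Let $(\eta_N)$ be controlled and converge uniformly to $\eta$. Let $u_N$ be solenoidal and bounded in $H^1(\mathcal O_{\eta_N})$, and suppose $\gamma_{\eta_N}u_N-\xi_Nn\to0$ in $L^2(\Gamma)$. Then a subsequence of $(u_N,\xi_N)$ converges in $\mathbb H$ to an element of $V_\eta$.*

*Proof.* Rellich's theorem on compact subsets of $\mathcal O_\eta$, together with (10), gives a subsequence with $u_N\to u$ in $L^2(X)$. The limit vanishes outside $\mathcal O_\eta$, belongs to $H^1(\mathcal O_\eta)$ and is solenoidal there. By (9) we may also assume $\xi_N\to\xi$ in $L^2(\Gamma)$.

Put $\bar\gamma^\delta_\eta u=\delta^{-1}\int_{\eta-\delta}^{\eta}u\circ\Phi\,ds$. By (10),
$$\|\bar\gamma^\delta_{\eta_N}u_N-\xi_Nn\|\le C\sqrt\delta\,\|u_N\|_{H^1}+\|\gamma_{\eta_N}u_N-\xi_Nn\|.\tag{12}$$
The indicators of the strips $\{\eta_N-\delta<s<\eta_N\}$ converge almost everywhere. Weak convergence of $u_N$ therefore already implies $\bar\gamma^\delta_{\eta_N}u_N\rightharpoonup\bar\gamma^\delta_\eta u$. Thus $\|\bar\gamma^\delta_\eta u-\xi n\|\le C\sqrt\delta$. Letting $\delta\to0$ gives $\gamma_\eta u=\xi n$. ∎

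**Lemma 6.** *Let $\eta\in H^2(\Gamma)$ with $\|\eta\|_\infty<L$. Every element of $V_\eta$ is a limit in $\mathbb H$ of pairs $(1_{\mathcal O_\eta}\psi_j,\phi_j)$ from $\mathcal T$ that are admissible for $\eta$.*

*Proof.* By the choice of $\mathcal T$, it suffices to approximate $(u,\xi)\in V_\eta$ by arbitrary admissible pairs.

*Plate.* Let $v=(u_1,u_2)$, so $\gamma_\eta v=0$. Apply (11) to the fields $\zeta v_ie_l$, with $\zeta$ smooth. This shows that the zero extension of $v$ belongs to $H^1(X)$, with gradient zero outside $\mathcal O_\eta$.

Integrating $\partial_su_3=-\operatorname{div}_yv$ along vertical lines shows that $(u,\xi)$ is given by (3) for this $v$. In particular,
$$\xi=-\operatorname{div}_yq,\qquad q=\int_0^\infty v\,ds.\tag{13}$$
The map $v\mapsto(1_{\mathcal O_\eta}\psi,\phi)$ is continuous from $H^1$ fields supported in a bounded strip to $\mathbb H$. It remains to show that $v\in H^1_0(\{0<s<\eta\})$.

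Let $h\ge0$ be the positive or negative part of a component of $v$, and put
$$h_\delta(y,s)=\min\{h(y,s-\delta),\,h(y,s+\delta)\}.$$
Translations and the minimum operation are continuous in $H^1(X)$, so $h_\delta\to h$ in $H^1(X)$. Moreover, $h_\delta$ vanishes outside $\{\delta\le s\le\eta-\delta\}$, which is a compact subset of $\{0<s<\eta\}$. Mollification completes the approximation. No property of the contact set was used.

*Shell.* By (11),
$$\int_{\mathcal O_\eta}u\cdot\nabla\zeta=\int_\Gamma J_\eta\,\xi\,\gamma_\eta\zeta\qquad\text{for all }\zeta\in C^\infty(\mathbb R^3).\tag{14}$$
We use only this identity and the vanishing of $u\in L^2$ outside $\mathcal O_\eta$. Taking $\zeta=1$ gives $c_\eta(\xi)=0$.

Choose $m$ with $\min\eta>-L+L/m$. Then (14) also holds with $E_m(J_\eta\xi)$ in place of $u$, by (11) and smooth approximation of $J_\eta\xi$. Hence
$$z=1_{\mathcal O_\eta}\big(u-E_m(J_\eta\xi)\big)$$
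is solenoidal in all of $\mathbb R^3$.

Let $\Theta_\delta$ be the flow of $-\chi(s)n(y)$, where $0\le\chi\in C_c^\infty(-L,L)$ equals $1$ near the range of $\eta$. It maps $\overline{\mathcal O_\eta}$ into $\mathcal O_\eta$. The fields $(D\Theta_\delta\,z/\det D\Theta_\delta)\circ\Theta_\delta^{-1}$ are solenoidal, have compact support in $\mathcal O_\eta$, and converge to $z$ in $L^2$.

Mollifying gives solenoidal $w_i\in C_c^\infty(\mathcal O_\eta)$ with $w_i\to z$. Choose smooth $b_i\to\xi$ in $L^2$. The test pairs with data $(w_i,b_i,m)$ converge to $(u,\xi)$. ∎

## 4. The approximate problem

Put $U(s)=(\lambda^2-s^2)^{-5}$ for the shell and $U=0$ for the plate. Fix $N$. The unknowns are $\alpha\in\mathbb R^N$ and
$$\eta\in\eta_0+\operatorname{span}(1,b_1,\dots,b_N),\qquad\|\eta\|_\infty<\lambda.$$
For the plate, omit the constant $1$. Set
$$u=\sum_{j\le N}\alpha_j\psi_j\ \text{ on }\mathcal O_\eta,\qquad \xi=\sum_{j\le N}\alpha_j\phi_j,$$
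$$r_j=\gamma_\eta\psi_j-\phi_jn,\qquad r=\gamma_\eta u-\xi n.$$
The pairs need not be admissible or linearly independent. Write $P^j,A^j$ for $P,A$ evaluated on the $j$th pair, and put $g_k^j=\langle G_k,b_j\rangle$.

We solve $\partial_t\eta=\xi$ together with, for $j\le N$,
$$\begin{aligned}d\Big(P^j+\frac{\alpha_j}N\Big)=\Big[A^j&-\frac12\int_\Gamma(r\cdot\nu_\eta)\,\gamma_\eta u\cdot\gamma_\eta\psi_j-N\int_\Gamma(1+|\nu_\eta|^2)\,r\cdot r_j\\&-\frac1N\int_\Gamma U'(\eta)\phi_j\Big]dt+\sum_kg_k^j\,dB^k.\end{aligned}\tag{15}$$
The initial conditions are $\eta(0)=\eta_0$ and $(P^j+\alpha_j/N)(0)=P_0^j$.

The vector $\mathbf p=(P^j+\alpha_j/N)_j$ equals $K(\eta)\alpha$, where
$$K_{ij}=\int_{\mathcal O_\eta}\psi_i\cdot\psi_j+\int_\Gamma\phi_i\phi_j+\frac{\delta_{ij}}N$$
is positive definite. In the coordinates $(y,s)$, each $\psi_j$ is a finite sum of smooth functions multiplied by elements of $H^2(\Gamma)$ that depend smoothly on $\eta$. Hence $K$ is smooth, and we have a finite-dimensional Itô equation for $(\eta,\mathbf p)$ with locally Lipschitz coefficients. It has a unique maximal solution.

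Since $\int J_\eta\xi=0$, the mean height of the plate and the volume enclosed by the shell are conserved.

**Lemma 7.** *The solution is global. Define*
$$\mathcal E_N=\mathcal E+\frac{|\alpha|^2}{2N}+\frac1N\int_\Gamma U(\eta),\qquad D_N=\|\nabla u\|^2+N\int_\Gamma(1+|\nu_\eta|^2)|r|^2,$$
*and $g_k^0=\langle f_k,\xi\rangle$. Then*
$$\mathcal E_N(t)+\int_0^tD_N\le\mathcal E_0+\frac1N\int_\Gamma U(\eta_0)+\frac12\sum_k\int_0^t\|f_k\|^2+\sum_k\int_0^tg^0_k\,dB^k,\tag{16}$$
*and $\sup_N\mathbb E\sup_{t\le T}\mathcal E_N(t)^p<\infty$ for all finite $p\ge1$ and $T$.*

*Proof.* We first note a Bessel inequality. If $h_j=\int_{\mathcal O_\eta}z\cdot\psi_j+\int_\Gamma\zeta\phi_j$, then Cauchy–Schwarz gives
$$h\cdot K^{-1}h=\sup_{\beta\ne0}\frac{(h\cdot\beta)^2}{\beta\cdot K\beta}\le\|z\|^2+\|\zeta\|^2.\tag{17}$$
In particular, $\mathcal E_N(0)\le\mathcal E_0+N^{-1}\int U(\eta_0)$.

With $g_k=(g_k^j)_{1\le j\le N}$, Itô's formula gives
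$$d\big(\tfrac12\mathbf p\cdot K^{-1}\mathbf p\big)=\alpha\cdot d\mathbf p-\tfrac12\alpha\cdot\dot K\alpha\,dt+\tfrac12\sum_kg_k\cdot K^{-1}g_k\,dt.$$
Put $I=\sum_j\alpha_j\big(\int u\cdot\partial_t\psi_j+\int\xi\,\partial_t\phi_j\big)$. Differentiating $K$ yields
$$\tfrac12\alpha\cdot\dot K\alpha=I+\tfrac12\int_\Gamma|\gamma_\eta u|^2J_\eta\xi.$$
The function $\xi$ is smooth in $y$. Applying (11) to $|u|^2u$, we obtain
$$\sum_j\alpha_jA^j=I+\tfrac12\int_\Gamma|\gamma_\eta u|^2\,\gamma_\eta u\cdot\nu_\eta-\|\nabla u\|^2-\tfrac12\tfrac d{dt}\|\Delta\eta\|^2-\tfrac12\sum_k\|\kappa_k\cdot\nabla\xi\|^2.$$
These two cubic boundary terms cancel against the one from (15), because $r\cdot\nu_\eta=\gamma_\eta u\cdot\nu_\eta-J_\eta\xi$.

Since $\kappa_k$ is solenoidal, $g_k^j=\int(f_k-\kappa_k\cdot\nabla\xi)\phi_j$ and $\alpha\cdot g_k=g_k^0$. By (17) and (A2),
$$g_k\cdot K^{-1}g_k\le\|f_k\|^2+\|\kappa_k\cdot\nabla\xi\|^2.$$
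Combining these relations proves (16) up to the maximal existence time.

The mean of $\eta$ is bounded, so $\|\eta\|_{H^2}^2+\sum_k\|f_k\|^2\le C(1+\mathcal E_N)$. Stop when $\mathcal E_N$ reaches a given level. The Burkholder–Davis–Gundy and Gronwall inequalities then give the moment bounds, independently of that level and of $N$.

Finally, the sublevel sets of $\mathcal E_N$ are compact in the state space. They are bounded, and $\eta$ is bounded in $C^{1/2}$ on them. For the shell, if $d=\lambda-\|\eta\|_\infty$ is small, then $\lambda-|\eta|\le2d$ on a disc of radius $cd^2$. Hence $\int U(\eta)\ge c'd^{-1}$, so $d$ is bounded below on each sublevel set. The solution is therefore global. ∎

## 5. Proof of Theorem 1

Write $(\eta_N,\xi_N,u_N,\alpha_N)$ for the approximate solution.

### 5.1 Almost sure representation

For $j\ge0$ and $k\ge1$ define
$$M_N^j=\sum_k\int_0^\cdot g^j_{N,k}\,dB^k,\qquad Y_N^j=\sum_k\int_0^\cdot|g^j_{N,k}|^2dt,\qquad Y_N^{jk}=\int_0^\cdot g^j_{N,k}\,dt,$$
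and put $Z_N=\int_0^\cdot u_N\,dt$. Let $\mathcal H$ be a separable Hilbert space into which $L^2(X)$ embeds compactly. Lemma 7 and (6) give the following facts in spaces of continuous paths on $[0,\infty)$.

- The $\eta_N$ are tight with values in $H^{3/2}(\Gamma)$, and the $Z_N$ with values in $\mathcal H$, by Arzelà–Ascoli.
- The scalar processes $M_N^j,Y_N^j,Y_N^{jk}$ are tight by Kolmogorov's criterion. Their moments on bounded intervals are bounded uniformly in $N$.
- The $\ell^2$-valued processes $\alpha_N/N$ tend to zero in probability, since $|\alpha_N/N|^2\le2\mathcal E_N/N$.

Apply the Prokhorov and Skorokhod theorems to all these processes and the Brownian motions, in the countable product of the path spaces. Along a subsequence, on a new probability space, they converge almost surely and locally uniformly. We keep the notation and call the limits $\eta,Z,M^j,Y^j,Y^{jk},B^k$.

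With the stochastic integrals written as $M_N^j$, relations (15) and (16) are Borel conditions on the paths. So are $\partial_t\eta_N=\xi_N$ and the definitions of $Z_N,Y_N^j,Y_N^{jk}$. All of them therefore hold on the new space. Gronwall's inequality in (16) and the convergence of $M_N^0$ give, almost surely,
$$\sup_N\Big(\sup_{t\le T}\mathcal E_N+\int_0^TD_N\Big)<\infty\qquad\text{for every }T.\tag{18}$$

Take the usual augmentation of the filtration generated by the limits. By (18), $(Z,\eta)$ is locally Lipschitz in $\mathbb H$. Left difference quotients give a progressively measurable derivative $(u,\xi)$. Moreover, $(u_N,\xi_N)\to(u,\xi)$ weakly-$*$ in $L^\infty(0,T;\mathbb H)$.

Martingale identities tested against bounded continuous functions of the past pass to the limit by uniform integrability. Thus
$$B^k,\qquad B^kB^l-\delta_{kl}t,\qquad M^j,\qquad (M^j)^2-Y^j,\qquad M^jB^k-Y^{jk}\tag{19}$$
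are continuous martingales. By Lévy's theorem, the $B^k$ are independent Brownian motions for this filtration.

### 5.2 Strong convergence

Fix a sample point at which the convergences and (18) hold, and fix $T<\tau$. Constants may depend on both. We prove
$$(u_N,\xi_N)\to(u,\xi)\quad\text{in }L^2(0,T;\mathbb H).\tag{20}$$
After discarding finitely many $N$, the family $\{\eta_N(t):t\le T\}$ is controlled.

**Step 1: the weak limit satisfies the constraints.** Uniform convergence of $\eta_N$ and (18) show that $u$ vanishes outside $\mathcal O_\eta$ and is solenoidal inside. They also show that the zero-extended gradients satisfy $\nabla u_N\rightharpoonup\nabla u$ in $L^2((0,T)\times X)$.

By (18),
$$\|(1+|\nu_{\eta_N}|)\,r_N\|_{L^2((0,T)\times\Gamma)}\le CN^{-1/2},\tag{21}$$
where $r_N=\gamma_{\eta_N}u_N-\xi_Nn$. Take the $L^2(0,T)$ norm in (12), pass to the weak limit, and let $\delta\to0$. This gives $(u,\xi)(t)\in V_{\eta(t)}$ for almost every $t$.

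For the plate, it follows that $\xi=0$ almost everywhere on $\{\eta<0\}$. Hence $\partial_t\min(\eta,0)=0$, and so $\eta\ge0$. For the shell, $|\eta|\le\lambda$ is inherited from $\eta_N$. This proves (a).

**Step 2: the penalty vanishes on admissible pairs.** Suppose pair $j$ is admissible for $\eta(t)$ on a compact interval $I\subset[0,T]$. For large $N$ it is admissible for $\eta_N(t)$ on $I$, so the term with factor $N$ in (15) vanishes. With $\mu_N=N^{-1}U'(\eta_N)$, we obtain on $I$
$$\frac d{dt}\Big(P_N^j+\frac{\alpha_{N,j}}N-M_N^j\Big)=A_N^j+\varepsilon_N^j-\int_\Gamma\phi_j[\eta_N]\,\mu_N .\tag{22}$$
Here $\varepsilon_N^j$ is the cubic boundary term. By (9) and (21), $\|\varepsilon_N^j\|_{L^1(I)}\le CN^{-1/2}$.

For the plate the test pairs are fixed. For the shell, $\phi_j[\eta_N]\to\phi_j[\eta]$ uniformly, and $\psi_j[\eta_N]\to\psi_j[\eta]$ in $C([0,T];H^1(\mathcal O_{L'}))$ for each $L'<L$. By (5), their time derivatives are bounded in $L^\infty L^2$. Together with (9) and (18), this shows that $A_N^j$ is bounded in $L^1(I)$.

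**Step 3: $\mu_N$ is bounded in $L^1((0,T)\times\Gamma)$.** For the plate, $\mu_N=0$. For the shell, $\mu_N$ has the sign of $\eta_N$ and tends to zero uniformly on $\{|\eta_N|\le\lambda-\epsilon\}$, for each $\epsilon>0$. This settles the case $\lambda=L$.

For $\lambda<L$ we use the usual sign argument for obstacle problems. Fix $t_0\in[0,T]$. Volume conservation and $\|\eta_0\|_\infty<\lambda$ show that $\eta(t_0)$ is not identically $\lambda$ or $-\lambda$. Thus $c=c_{\eta(t_0)}(\eta(t_0))$ satisfies $|c|<\lambda$, and
$$(\eta(t_0)-c)\operatorname{sgn}\eta(t_0)\ge\lambda-|c|>0\qquad\text{on }\{|\eta(t_0)|=\lambda\}.$$
Choose a pair $j$, admissible at $t_0$, with $b_j$ uniformly close to $\eta(t_0)$. There are then $\epsilon>0$ and a neighbourhood $I$ of $t_0$ in $[0,T]$ such that, for large $N$,
$$\phi_j[\eta_N]\operatorname{sgn}\eta_N\ge\epsilon\qquad\text{on }(I\times\Gamma)\cap\{|\eta_N|\ge\lambda-\epsilon\}.$$
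Integrating (22) over $I$ bounds $\|\mu_N\|_{L^1(I\times\Gamma)}$. Finitely many such intervals cover $[0,T]$.

**Step 4: the momenta converge.** By Steps 2 and 3, $P_N^j+\alpha_{N,j}/N-M_N^j$ is bounded in $W^{1,1}(I)$, and hence precompact in $L^1(I)$. The last two summands converge uniformly, and $P_N^j\rightharpoonup P^j$. Therefore $P_N^j\to P^j$ in $L^1(I)$.

Diagonalise over $j$ and over intervals with rational endpoints. Every subsequence then has a further subsequence such that, for almost every $t$,
$$P_N^j(t)\to P^j(t)\quad\text{for every }j\text{ admissible for }\eta(t).\tag{23}$$
It suffices to prove (20) along such a subsequence.

**Step 5: convergence on time slices.** Put
$$e_N(t)=\|(u_N,\xi_N)(t)-(u,\xi)(t)\|_{\mathbb H}^2.$$
These functions are uniformly bounded. Fix $R>0$ and a time $t$ at which (23) holds and $(u,\xi)(t)\in V_{\eta(t)}$. We claim that
$$e_N(t)\,1_{\{D_N(t)\le R\}}\to0.\tag{24}$$

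Otherwise there is a subsequence with $D_N(t)\le R$ and $e_N(t)$ bounded away from zero. Along it, $u_N(t)$ is bounded in $H^1$ and $\|r_N(t)\|^2\le R/N$. By Lemma 5, a further subsequence converges in $\mathbb H$ to some $(u^*,\xi^*)\in V_{\eta(t)}$.

By (23), the difference $(u^*,\xi^*)-(u,\xi)(t)$ is orthogonal to every admissible pair in $\mathcal T$. It belongs to $V_{\eta(t)}$, so it is zero by Lemma 6. This contradiction proves (24).

By (18), the set $\{t\le T:D_N(t)>R\}$ has measure at most $C/R$. Dominated convergence and (24) give
$$\limsup_N\int_0^Te_N\le C/R.$$
Letting $R\to\infty$ proves (20).

### 5.3 Passage to the limit

Let $g_k^j$ denote the noise coefficients evaluated at $(\eta,\xi)$. By (20), (A1) and (A2),
$$Y^j(t)=\sum_k\int_0^t|g_k^j|^2,\qquad Y^{jk}(t)=\int_0^tg_k^j\qquad(t<\tau).$$
By (19), the continuous local martingale
$$M^j(\cdot\wedge\tau)-\sum_k\int_0^{\cdot\wedge\tau}g_k^j\,dB^k$$
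has zero quadratic variation, so it vanishes. Thus $M^j=\langle\mathcal M,b_j\rangle$ before $\tau$ for $j\ge1$, and $M^0$ is the stochastic integral in (7). Inequality (7) now follows from (16), (20) and lower semicontinuity. This proves (b).

Fix a sample point again. By Step 3, a subsequence of $\mu_N$ converges vaguely on $[0,\tau)\times\Gamma$ to a Radon measure $\mu$. It is supported in $\{|\eta|=\lambda\}$ and satisfies $\eta\mu\ge0$.

Multiply (22) by a function $a$ as in (c) and integrate by parts. By (5) and (20), the time derivatives of the test pairs converge in $L^2L^2$. All terms other than the convective one therefore converge directly.

For the convective term, $u_N\otimes u_N\to u\otimes u$ in $L^1L^1$ by (20). These tensors are bounded in $L^1L^2$ by (9). Also $\nabla\psi_j[\eta_N]\to\nabla\psi_j[\eta]$ in $C([0,T];L^2)$, and the limit can be approximated in that space by bounded functions. Hence the convective term converges too.

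This proves (8) for all pairs in $\mathcal T$. Each term of (8) is continuous under $C^\infty$ convergence of the data of the pair. The approximation property of $\mathcal T$ therefore gives (8) for every test pair. ∎

## 6. Proof of Theorem 2

The argument is pathwise. Let $v$ and $q$ be as in (13). Since $v$ vanishes at both ends of almost every vertical column,
$$q=-\int_0^\eta\Big(s-\frac\eta2\Big)\partial_sv\,ds,\qquad |q|^2\le\frac{\eta^3}{12}\int_0^\eta|\partial_sv|^2\,ds.$$
This is the flux estimate used in two dimensions in [12, 13]. With $h=\eta+\epsilon$ and $0<\epsilon<1/2$, it gives
$$\|h^{-3/2}q\|\le\|\nabla u\|/\sqrt{12}.\tag{25}$$

Next we use a square-root estimate of Lions–Villani type [21]. Put $I=\int|\nabla h|^4/h^2$. Integration by parts and $\|\nabla^2h\|=\|\Delta h\|$ give
$$I=\int_\Gamma\frac{|\nabla h|^2\Delta h+2\nabla^2h\,\nabla h\cdot\nabla h}{h}\le3I^{1/2}\|\Delta\eta\|.$$
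Since $|\Gamma|=1$,
$$\int_\Gamma\frac{|\nabla h|^2}{h}\le I^{1/2}\le3\|\Delta\eta\|.\tag{26}$$

For $\chi\in C^\infty(\Gamma)$, (13) yields
$$\frac d{dt}\int_\Gamma\chi\log h=\int_\Gamma\frac{q\cdot\nabla\chi}h-\int_\Gamma\chi\,\frac{q\cdot\nabla h}{h^2}.$$
By (25) and (26),
$$\Big|\int_\Gamma\chi\log\frac{\eta(t)+\epsilon}{\eta_0+\epsilon}\Big|\le\int_0^t\|\nabla u\|\Big(\|\nabla\chi\|_\infty\|h\|_{L^1}^{1/2}+\tfrac12\|\chi\|_\infty\|\Delta\eta\|^{1/2}\Big).\tag{27}$$
The right side is bounded as $\epsilon\to0$.

The functions $\log(\eta+\epsilon)/\log\epsilon$ converge boundedly to $1_{\{\eta=0\}}$. Dividing (27) by $|\log\epsilon|$ therefore gives
$$\int_{\{\eta(t)=0\}}\chi=\int_{\{\eta_0=0\}}\chi$$
for every smooth $\chi$. This is the first assertion.

If $f=0$, take $\chi=1$. By (7), the right side of (27) is at most
$$\tfrac12(t\mathcal E_0)^{1/2}(2\mathcal E_0)^{1/4}\le\mathcal E_0^{3/4}\sqrt t.$$
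Monotone convergence gives the second assertion. ∎

## 7. Proof of Proposition 3

Fix a sample point and $T<\tau_\lambda$. Then $\mu=0$ on $[0,T]\times\Gamma$.

**Weak continuity.** By (8), each $P^j$ has a continuous representative wherever pair $j$ is admissible. Let $t_i\to t$ through times at which these representatives agree with $P^j$ and $(u,\xi)\in V_\eta$.

Every weak cluster point of $(u,\xi)(t_i)$ has fluid component vanishing outside $\mathcal O_{\eta(t)}$ and satisfies (14). All such cluster points have the same scalar products with admissible pairs. By the shell part of the proof of Lemma 6, they coincide. Their common value defines the weakly continuous representative. Its initial value is $(u_0,\xi_0)$ if the data satisfy the compatibility condition (14).

**Higher regularity.** The idea comes from [10] and was used in [1]. Choose $m$ so that all pairs with data $(0,\beta,m)$ are admissible on $[0,T]$, and write $P^\beta,A^\beta$ for their functionals.

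Let $\Lambda=(-\Delta)^{1/2}$, let $\Pi_R$ be the Fourier projection onto frequencies at most $R$, and put $b=\Lambda^{2\sigma}\Pi_R\eta$. This process is adapted and Lipschitz in time, with values in a finite-dimensional space. By (8) and the product rule,
$$\big[P^{b}\big]_0^T=\int_0^T\big(A^b+P^{\partial_tb}\big)\,dt+\sum_k\int_0^T\langle G_k,b\rangle\,dB^k.\tag{28}$$
The elastic term in $A^b$ is $-\|\Lambda^{2+\sigma}\Pi_R\eta\|^2$. We estimate the other terms uniformly in $R$.

The functions $b$ are bounded in $L^\infty H^{2-2\sigma}\subset L^\infty(H^1\cap L^\infty)$. By (5) and (9), this bounds the left side of (28) and the time integrals of all remaining terms of $A^b$, except the Itô correction. For that term,
$$\Big|\int_\Gamma\xi\operatorname{div}(Q\nabla b)\Big|\le C\|\xi\|_{H^\sigma}\|\nabla b\|_{H^{1-\sigma}}\le C\|u\|_{H^1}\|\Lambda^{2+\sigma}\Pi_R\eta\|,$$
so it can be absorbed by Young's inequality.

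By the definition of $E_m$,
$$P^\beta=\int_\Gamma(J_\eta\Sigma+\xi)\,(\beta-c_\eta(\beta)),$$
where
$$\Sigma=\int_{-L}^\eta\theta_m\,(u\circ\Phi)\cdot n\,ds+\Delta^{-1}\operatorname{div}_y\int_{-L}^\eta\theta_m'\,(D_y\Phi)^\top(u\circ\Phi)\,ds.$$
By (9) and the bound on $\nabla\eta$ in $L^6$, we have $\|\Sigma\|_{W^{1,3/2}}\le C\|u\|_{H^1}$. Since $W^{1,3/2}(\Gamma)\subset H^\sigma(\Gamma)$, it follows that
$$|P^\beta|\le C\|u\|_{H^1}\|\beta\|_{H^{-\sigma}}.$$
As $\|\partial_tb\|_{H^{-\sigma}}\le C\|\xi\|_{H^\sigma}$, we obtain $|P^{\partial_tb}|\le C\|u\|_{H^1}^2$, which is integrable in time.

Finally, $Q\in L^\infty$ gives
$$\sum_k\langle G_k,\beta\rangle^2\le C(1+\|\eta\|^2+\|\xi\|^2)\|\beta\|_{H^{2-2\sigma}}^2.$$
The stochastic integrals in (28), stopped at $\tau$, therefore converge locally uniformly in probability as $R\to\infty$. Along a subsequence they are almost surely locally bounded. Letting $R\to\infty$ along this subsequence in (28) gives $\int_0^T\|\Lambda^{2+\sigma}\eta\|^2<\infty$. Taking a sequence $\sigma\uparrow1/2$ completes the proof. ∎
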